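\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,fullpage}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\tu}{\widetilde{u}}
\newcommand{\tpi}{\widetilde{\pi}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\av}{av}
\DeclareMathOperator{\Ent}{Ent}

\newtheorem{theo}{Theorem}[section]
\newtheorem{hypothesis}[theo]{Hypothesis}
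\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Phase reduction for all times and the synchronization transition in mean field networks of Hodgkin-Huxley neurons with noisy channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study mean field networks of Hodgkin-Huxley neurons with electrical and chemical synapses, when the synaptic conductances and the variance of the channel noise are small and of the same order. The isolated neuron is assumed to have a stable limit cycle with a dense basin. We prove that Kuramoto's phase reduction holds uniformly in the size of the network, and that it governs the McKean-Vlasov limit on the whole time axis. The limit equation has exactly one stationary solution. This solution is stable below a threshold computed from the phase response curve. Above the threshold, apart from a discrete set of couplings, it is unstable and macroscopic periodic solutions exist. Every hyperbolic rotating wave of the phase equation, for instance an anti-phase state, corresponds to exactly one nearby periodic orbit, which has the same stability. If the phase equation has no recurrent behavior other than hyperbolic waves and incoherence, then every solution of the McKean-Vlasov equation converges exponentially to one of these orbits or to the stationary solution.
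\end{abstract}

\section{Introduction}

A neuron that receives a large enough constant current fires periodically. In the model of Hodgkin and Huxley \cite{HH} (HH for short), the voltage $v$ and the fractions $x_m,x_n,x_h$ of open sodium and potassium gates obey
\begin{equation}\label{eq:HH}
\begin{aligned}
\dot v&=I-g_{\rm K}x_n^4(v-V_{\rm K})-g_{\rm Na}x_m^3x_h(v-V_{\rm Na})-g_{\rm L}(v-V_{\rm L}),\\
\dot x_j&=\rho_j(v)(1-x_j)-\zeta_j(v)x_j ,
\end{aligned}
\end{equation}
and periodic firing corresponds to a stable limit cycle; see Ermentrout and Terman \cite{ET}. Since gates open and close at random, the firing times of different neurons drift apart. Synapses may counteract this drift. One would like to predict, from the properties of a single cell, whether a large network develops a rhythm, and which one.

For mean field HH networks with channel noise, propagation of chaos was proved by Bossy et al.\ \cite{BFT}. Bossy, Fontbona and Olivero \cite{BFO} then showed that a strong electrical coupling forces the empirical variance down to the level of the noise, uniformly in the number of neurons. Their simulations also display regimes that a variance bound cannot describe, such as two clusters firing in alternation under chemical inhibition. They posed two problems \cite[Section 4]{BFO}. The first is to make phase reduction rigorous for these networks, independently of their size and in the mean field limit. The second is to study the stationary measures of the limit equation and their relation to synchronization.

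Phase reduction replaces each oscillator by its position on the cycle. For an infinite noisy population, Kuramoto \cite{Ku} derived in this way a nonlinear Fokker-Planck equation on the circle, now called the noisy Kuramoto-Daido equation. Much is known about it; see Strogatz and Mirollo \cite{SM}, Crawford \cite{Cr}, Bertini et al.\ \cite{BGP}, and Mun and Rosenzweig \cite{MR1,MR2}. These works start from the phase model. The reduction itself is a theorem for finitely many deterministic oscillators (Hoppensteadt and Izhikevich \cite{HI}), and was applied to HH neurons by Hansel et al.\ \cite{HMM}. For one noisy oscillator it was proved by Giacomin et al.\ \cite{GPS}, up to the time of escape from the cycle. Finite noisy networks are considered by Aminzare and Srivastava \cite{AS}.

Periodic solutions of McKean-Vlasov equations have been obtained by other mechanisms. Scheutzow \cite{Sc} treated the Brusselator. Lu\c{c}on and Poquet \cite{LP1,LP2} treated populations in which the interaction dominates the local dynamics, so that the law remains a single, nearly Gaussian cloud. Cormier et al.\ \cite{CTV} found a Hopf bifurcation for integrate-and-fire neurons. We are not aware of an earlier result that transfers the long time behavior of the Kuramoto-Daido equation to an infinite noisy population of limit cycle oscillators, nor of one that gives a synchronization threshold or a periodic solution for the McKean-Vlasov HH equation.

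In this paper we solve both problems of \cite{BFO} for one population of periodically firing neurons, with weak noise and weak coupling. Averaging over finite time windows is the easy part. For infinite times there are three obstacles. The limit is singular, since laws collapse onto a curve in $\R^5$. The voltage carries no noise. Finally, some neurons are always far from the cycle, where the phase is ill behaved or undefined. Our main estimate is a bound on the response of a neuron to the mean field, which is uniform in the small parameter and integrable over the whole past. It rests on controlled tangent processes, in the spirit of Hairer and Mattingly \cite{HM}. As in \cite{CTV}, we take the mean field signal as the unknown.

Section \ref{sec:model} contains the model and the results, Section \ref{sec:examples} some examples, and Section \ref{sec:conclusion} open questions. All proofs are in the appendices.

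\section{Model and main results}\label{sec:model}

The state of a neuron is $x=(v,x_m,x_n,x_h,x_y)$, where $x_y$ is the fraction of open synaptic channels. Let $f$ be the vector field \eqref{eq:HH}, with $j\in\{m,n,h,y\}$. Let $\Sigma(x)$ be the $5\times4$ matrix with columns $s_j(x)e_j$, where
\[
s_j(x)=\chi(x_j)\sqrt{\rho_j(v)(1-x_j)+\zeta_j(v)x_j}.
\]
Fix $a_{\rm E},a_{\rm Ch},\kappa\ge0$ and $V_{\rm rev}\in\R$, and put
\[
Y(x)=(v,x_y),\qquad g(x,u)=\kappa\big[a_{\rm E}(u_1-v)+a_{\rm Ch}\,u_2\,(V_{\rm rev}-v)\big]e_v .
\]
With independent Brownian motions $B^i$ in $\R^4$, the network is
\begin{equation}\label{eq:net}
dX^i_t=\big[f(X^i_t)+\eps g(X^i_t,\la\mu^N_t,Y\ra)\big]dt+\sqrt\eps\,\Sigma(X^i_t)\,dB^i_t,\qquad \mu^N_t=\frac1N\sum_{i=1}^N\delta_{X^i_t}.
\end{equation}
This is the system of \cite{BFO} with $\sigma^2=\eps$, $J_{\rm E}=\eps\kappa a_{\rm E}$ and $J_{\rm Ch}=\eps\kappa a_{\rm Ch}$. Thus $\kappa$ is the ratio of coupling to noise. The McKean-Vlasov limit is
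\begin{equation}\label{eq:MV}
dX_t=\big[f(X_t)+\eps g(X_t,\la\mu_t,Y\ra)\big]dt+\sqrt\eps\,\Sigma(X_t)\,dB_t,\qquad \mu_t=\mathrm{Law}(X_t).
\end{equation}
By a \emph{solution} we mean the curve $(\mu_t)$, also written $(\mu^\infty_t)$. It is \emph{entire} if it is defined for all $t\in\R$.

\begin{hypothesis}\label{hyp:coef}
The conductances $g_{\rm K},g_{\rm Na},g_{\rm L}$ are positive and $V_{\rm K}\ne V_{\rm Na}$. The rates $\rho_j,\zeta_j$ are positive and $C^\infty$. The function $\chi\in C^\infty([0,1])$ is positive on $(0,1)$ and vanishes at $0$ and $1$.
\end{hypothesis}

Fix $R>\max(|V_{\rm K}|,|V_{\rm Na}|,|V_{\rm rev}|,|V_{\rm L}+I/g_{\rm L}|)$ and let $E=[-R,R]\times[0,1]^4$. On each face of $E$ the drift points strictly inward and the normal component of the noise vanishes. Hence \eqref{eq:net} and \eqref{eq:MV} are well posed in $E$, as in \cite{BFT,BFO}, and \eqref{eq:MV} defines a continuous semiflow on the compact space $\cP(E)$. We write $W$ for the Wasserstein distance of order one.

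\begin{hypothesis}\label{hyp:cycle}
The flow $\Phi_t$ of $f$ has a periodic orbit $\Gamma\subset E$ whose nontrivial Floquet multipliers lie in the open unit disc. The basin of attraction of $\Gamma$ is dense in $E$.
\end{hypothesis}

Both hypotheses are in force throughout. We choose the unit of time so that the period is $2\pi$, and set $\T=\R/2\pi\mathbb Z$ and $\gamma(t)=\Phi_t(\gamma(0))\in\Gamma$. On the basin there is a $C^\infty$ asymptotic phase $\Theta$, with values in $\T$, such that $f\cdot\nabla\Theta=1$ and $\Theta(\gamma(\theta))=\theta$; see \cite[Section 2]{GPS}. We put $\Theta=0$ outside the basin.

\subsubsection*{Phase reduction}

Let $Z=\nabla\Theta\circ\gamma$ be the phase response curve, and let $\av$ denote the average over $\T$. Define
\begin{gather*}
D=\tfrac12\av\sum_j(s_j\,\partial_j\Theta)^2\circ\gamma,\qquad \omega_0=\tfrac12\av\sum_j(s_j^2\,\partial_j^2\Theta)\circ\gamma,\\
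H(\psi)=\av_\theta Z_v(\theta)\Big[a_{\rm E}\big(\gamma_v(\theta+\psi)-\gamma_v(\theta)\big)+a_{\rm Ch}\,\gamma_y(\theta+\psi)\big(V_{\rm rev}-\gamma_v(\theta)\big)\Big].
\end{gather*}
We shall see that $D>0$. The Kuramoto-Daido equation is
\begin{equation}\label{eq:KD}
\partial_\tau q=Dq''-(q\,b[q])',\qquad b[q]=\omega_0+b_0[q],\qquad b_0[q](\theta)=\kappa\int_\T H(\theta'-\theta)\,q(d\theta').
\end{equation}
It defines a continuous semiflow $S_\tau$ on $\cP(\T)$ that commutes with rotations. For $q\in\cP(\T)$, let $\iota_tq\in\cP(E)$ be the image of $q$ under $\theta\mapsto\gamma(\theta+t)$, and let $\iota=\iota_0$. Put $\delta(\mu)=\int\dist(x,\Gamma)\,\mu(dx)$.

\begin{theo}\label{th:red}
\begin{itemize}
\item[a)] {\bf Approach to the cycle.} There are a constant $C$ and, for each small $\eps$, a time $t_\eps$ such that, for all $1\le N\le\infty$, all initial conditions and all $t\ge0$,
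\[
\E\,\delta(\mu^N_t)\le C\sqrt\eps+C\,\E\,\delta(\mu^N_0)\,\mathbf 1_{t<t_\eps}.
\]
\item[b)] {\bf Phase dynamics.} For all $\tau_*,\eta>0$ there is $\eta'>0$ such that, whenever $\eps+1/N+\E\,\delta(\mu^N_{t_0})\le\eta'$,
\[
\E\sup_{0\le t\le\tau_*/\eps}W\big(\mu^N_{t_0+t},\ \iota_tS_{\eps t}\Theta_\#\mu^N_{t_0}\big)\le\eta .
\]
\end{itemize}
\end{theo}

So, after a transient, every large network follows \eqref{eq:KD} on every time window of length $\tau_*/\eps$. No relation between $N$ and $\eps$ is needed.

\subsubsection*{The synchronization transition}

Let $q_*$ be the uniform law on $\T$. For $k\ge1$ set
\[
\beta_k=k\av_\psi H(\psi)\sin k\psi,\qquad \kappa_k=\frac{Dk^2}{\beta_k},\qquad \kappa_c=\inf_k\kappa_k,\qquad \kappa_g=\frac{D}{\sup_kk\beta_k}\le\kappa_c ,
\]
where a quotient is $+\infty$ if its denominator is not positive. The finite $\kappa_k$ form a discrete set. In the linearization of \eqref{eq:KD} at $q_*$, the $k$th Fourier mode has growth rate $\kappa\beta_k-Dk^2$.

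A stationary or periodic orbit is \emph{stable} if it is Lyapunov stable as a subset of $\cP(E)$. A solution $\nu$ \emph{converges exponentially} to the orbit of $\mu$ if $W(\nu_t,\mu_{t+s})$ decays exponentially for some fixed $s$. The rate may depend on $\eps$.

\begin{theo}\label{th:trans}
Fix $\kappa\ge0$. For all sufficiently small $\eps$ the following holds.
\begin{itemize}
\item[a)] {\bf The asynchronous state.} Equation \eqref{eq:MV} has exactly one stationary solution $\mu_*^\eps$. It tends to $\iota q_*$ as $\eps\to0$.
\item[b)] {\bf Below the threshold.} If $\kappa<\kappa_c$, then $\mu^\eps_*$ is stable. All solutions starting in a ball around it, of radius independent of $\eps$, converge to it exponentially. If $\kappa<\kappa_g$, all solutions do.
\item[c)] {\bf Above the threshold.} If $\kappa>\kappa_c$ and $\kappa\notin\{\kappa_j\}_{j\ge1}$, then $\mu^\eps_*$ is unstable. For every $k$ with $\kappa>\kappa_k$, there is a solution with period $\frac{2\pi}k(1+O(\eps))$ along which $\la\mu_t,Y\ra$ oscillates, with an amplitude bounded below independently of $\eps$.
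\end{itemize}
\end{theo}

\subsubsection*{Synchronized regimes and global dynamics}

A \emph{wave} with speed $\omega$ is a probability density $q\ne q_*$ such that $q(\theta-\omega\tau)$ solves \eqref{eq:KD}. If its minimal period is $2\pi/l$, we say that it has $l$ \emph{clusters}. The linearization in the rotating frame is
\[
\cL r=Dr''-\big(r\,(b[q]-\omega)+q\,b_0[r]\big)',
\]
acting on functions of mean zero in $L^2(\T)$. It has compact resolvent, and $\cL q'=0$. The wave is \emph{hyperbolic} if $0$ is algebraically simple and is the only eigenvalue on the imaginary axis. It is \emph{linearly stable} if moreover no eigenvalue has positive real part.

\begin{theo}\label{th:wave}
Let $q$ be a hyperbolic wave with speed $\omega$ and $l$ clusters, and let $\cC$ be the set of its rotates. There is $\eta>0$ such that the following holds for all sufficiently small $\eps$.
\begin{itemize}
\item[a)] {\bf Existence and uniqueness.} Up to a time shift, exactly one entire solution $\mu$ of \eqref{eq:MV} stays within distance $\eta$ of $\iota\cC$. It is periodic, with minimal period $2\pi/(l(1+\eps\omega_\eps))$. As $\eps\to0$ one has $\omega_\eps\to\omega$ and, for a suitable time origin,
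\[
\sup_{t\in\R}W\big(\mu_t,\ \iota_{(1+\eps\omega_\eps)t}\,q\big)\to0 .
\]
\item[b)] {\bf Stability.} Every solution that stays within $\eta$ of $\iota\cC$ for $t\ge0$ converges exponentially to the orbit of $\mu$. This orbit is stable if and only if the wave is linearly stable. In that case its basin contains a neighborhood of $\iota\cC$ that does not depend on $\eps$.
\end{itemize}
\end{theo}

A \emph{closed $\eta$-chain} is a sequence $q_0,\dots,q_n=q_0$ in $\cP(\T)$, with $n\ge1$, such that each $q_{i+1}$ is within $\eta$ of a rotate of $S_{\tau_i}q_i$ for some $\tau_i\in[1,2]$. The \emph{chain recurrent set} $\mathfrak R$ consists of the laws that lie on a closed $\eta$-chain for every $\eta>0$.

\begin{theo}\label{th:glob}
\begin{itemize}
\item[a)] As $\eps\to0$, the limit set of every solution of \eqref{eq:MV} lies within $o(1)$ of $\iota\mathfrak R$, uniformly in the initial law.
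\item[b)] Suppose that $\kappa\notin\{\kappa_j\}$ and that $\mathfrak R$ consists of $q_*$ and of $M\ge0$ circles of hyperbolic waves. Then, for small $\eps$, equation \eqref{eq:MV} has exactly $M$ nonconstant periodic orbits. Every solution converges exponentially to one of them or to $\mu_*^\eps$.
\end{itemize}
\end{theo}

\begin{rem}
\begin{itemize}
\item[i)] Hypothesis \ref{hyp:cycle} concerns only the isolated deterministic neuron. For the classical rates, it is the behavior suggested by numerical studies when the rest state is unstable \cite{RM,ET}, for instance at the current $I=25$ used in \cite{BFO}. We assume it and do not prove it for those rates. We assume nothing about the dynamics on the complement of the basin.
\item[ii)] Theorem \ref{th:trans} requires no knowledge of the nonlinear dynamics of \eqref{eq:KD}.
\item[iii)] Besides the invariance of $E$, the special form of \eqref{eq:HH} is used only in Lemma \ref{lem:obs} and in the proof of \eqref{eq:G}. Both arguments apply to other conductance based models, provided that at each interior point the voltage equation has a nonzero derivative in some noisy gate.
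\end{itemize}
\end{rem}

\section{Examples of synchronized regimes}\label{sec:examples}

\emph{A global transition.} Suppose that $\beta_1>0$ and $k\beta_k\le\beta_1$ for all $k$. Then $\kappa_g=\kappa_c=D/\beta_1$. Below this value every solution becomes asynchronous. Above it, for $\kappa\notin\{\kappa_j\}$, asynchrony is unstable and a collective oscillation exists.

\emph{Anti-phase rhythms.} If $\beta_2>0$, $\kappa>4D/\beta_2$ and $\kappa\notin\{\kappa_j\}$, then Theorem \ref{th:trans} c) gives a population rhythm at twice the firing frequency of the cells. This is the type of regime seen under inhibition in \cite[Section 3.2]{BFO}.

\emph{Stable clusters.} Suppose that a single mode $k$ attains $\kappa_c$, and that the Hopf bifurcation of \eqref{eq:KD} at $\kappa_c$ is nondegenerate and supercritical; see \cite{Cr} for its cubic coefficient. For $\kappa$ slightly above $\kappa_c$ there is then a linearly stable wave with $k$ clusters. Theorem \ref{th:wave} turns it into an exponentially attracting periodic solution of \eqref{eq:MV}.

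\section{Concluding remarks and open problems}\label{sec:conclusion}

The exponential rates that we obtain are very small. They account for neurons that linger outside the basin, about which Hypothesis \ref{hyp:cycle} says little. We expect a rate of order $\eps$ when the remaining recurrent set of $f$ consists of hyperbolic orbits. Bistable neurons, for which Hypothesis \ref{hyp:cycle} fails, are a different problem, since large deviations should then decide how the population splits between rest and firing. We also leave open the case of several populations, and the behavior exactly at the values $\kappa_k$.

\appendix

\section{Basic properties of a neuron with prescribed input}

In all proofs $\eps$ is small. The constants $c,C>0$ do not depend on $\eps$, on $N$ or on the inputs. A \emph{slow window} is a time interval $|t|\le\tau_*/\eps$ with $\tau_*$ fixed.

An \emph{input} is a piecewise continuous function $u:\R\to\cU:=[-R,R]\times[0,1]$. An \emph{adapted input} is a progressively measurable process with values in $\cU$. We consider
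\begin{equation}\label{eq:lin}
dX_t=[f(X_t)+\eps g(X_t,u_t)]\,dt+\sqrt\eps\,\Sigma(X_t)\,dB_t .
\end{equation}
Each neuron of \eqref{eq:net} solves this equation with an adapted input. For a deterministic input, $L_t$ denotes the generator and $P_{s,t}$ the transition operator.

\begin{lem}\label{lem:obs}
Let $x_t$ be a trajectory of $f$ in the interior of $E$, and let $\dot p_t=-Df(x_t)^{\sf T}p_t$. If $\Sigma(x_t)^{\sf T}p_t=0$ on an interval, then $p=0$. In particular $D>0$.
\end{lem}
\begin{proof}
The gate components $p_j$ vanish on the interval, so $0=\dot p_j=-p_v\,\partial_jf_v$. The derivatives $\partial_mf_v$ and $\partial_nf_v$ have no common zero in the interior of $E$, because $V_{\rm Na}\ne V_{\rm K}$. Hence $p_v=0$. The last claim follows by taking $p=Z$, which is nonzero since $Z\cdot f(\gamma)=1$.
\end{proof}

Put $z=\Sigma^{\sf T}\nabla\Theta$ and $\Pi_x\xi=\xi-(\nabla\Theta(x)\cdot\xi)f(x)$. For a large fixed $T_0$ define
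\[
\cV(x)=\int_0^{T_0}|\Phi_t(x)-\gamma(\Theta(x)+t)|^2dt,\qquad Q_\perp(x,\xi)=\int_0^{T_0}|D\Phi_t(x)\Pi_x\xi|^2dt .
\]
Near $\Gamma$ these functions are comparable to $\dist(x,\Gamma)^2$ and $|\Pi_x\xi|^2$. Their derivatives along the flow and the tangent flow equal the difference of the integrands at $T_0$ and at $0$. By the Floquet condition,
\begin{equation}\label{eq:floq}
\dot\cV\le-c\cV,\qquad \dot Q_\perp\le-cQ_\perp
\end{equation}
in a tubular neighborhood of $\Gamma$. Inside it, let $U=\{\cV\le r_0\}$ and $U'=\{\cV<2r_0\}$. We take $r_0$ so small that
\begin{equation}\label{eq:z}
|z|^2\ge|z\circ\gamma\circ\Theta|^2-D\quad\text{on }U'.
\end{equation}
Fix $\varpi\in C_c^\infty(U')$ equal to $1$ on $U$.

\begin{lem}\label{lem:exit}
There is $c_0>0$ such that, with $\fe=e^{-c_0/\eps}$ and $\fp=\fe^{1/50}$, the following holds for every adapted input.
\begin{itemize}
\item[i)] Let $X_0\in U$. With probability at least $1-\fe$, the process stays in $U'$ during $[0,\eps^{-2}]$ and in $U$ during $[1,\eps^{-2}]$. For $t\le\eps^{-2}$,
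\[
\E\dist(X_t,\Gamma)\le Ce^{-ct}\,\E\dist(X_0,\Gamma)+C\sqrt\eps .
\]
\item[ii)] For any $X_0$ and $t\ge1/\eps$, one has $\P(X_t\in U)\ge\fp$.
\item[iii)] For any $X_0$ and $t\ge1/\eps$, one has $\P(X_t\notin U)\le\fe^{1/2}+(1-\fp)^{\eps t/2}\,\P(X_0\notin U)$.
\end{itemize}
\end{lem}
\begin{proof}
i) By Gronwall's lemma and the exponential martingale inequality, the probability that $X$ deviates from $\Phi_t(X_0)$ by a fixed amount during $[0,2]$ is at most $Ce^{-c/\eps}$. By \eqref{eq:floq}, outside such an event $X$ stays in $U'$ during $[0,2]$ and in $U$ during $[1,2]$. Iterate and take a union bound. For the last estimate, apply It\^o's formula to $\cV$ up to the exit from $U'$, where its drift is at most $-c\cV+C\eps$.

ii) Consider the control system $\dot x=f(x)+\Sigma(x)h_t$ started at $x_0\in E$. With $h=0$, the trajectory is in the interior of $E$ at all positive times. By Lemma \ref{lem:obs}, the derivative of $h\mapsto x_1$ at $h=0$ is onto. Arbitrarily small controls therefore reach a neighborhood of $\Phi_1(x_0)$, and this neighborhood meets the basin. So some $h$ supported in $[0,1]$, with $\|h\|_{L^2}^2\le c_0/100$, leads to the interior of $U$. The same control works for nearby starting points, and the flow then moves further inside $U$. By compactness, finitely many such controls lead every point of $E$ to a fixed compact subset of the interior of $U$ at a common time $T$.

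Let $\mathbb Q$ be the measure under which $B-\eps^{-1/2}\int h$ is a Brownian motion. Under $\mathbb Q$ the process follows the controlled path with probability tending to one, uniformly in the starting point and the input. By the Cauchy-Schwarz inequality,
\[
\tfrac14\le\mathbb Q(X_T\in U)^2\le\P(X_T\in U)\,e^{c_0/(100\eps)} .
\]
Apply this conditionally on the past, on the interval $[t-T,t]$.

iii) Divide $[0,t]$ into steps of length between $1/\eps$ and $2/\eps$. By i) and ii), the probabilities $m_i$ of being outside $U$ after $i$ steps satisfy $m_{i+1}\le\fe+(1-\fp)m_i$.
\end{proof}

Part i) holds for every smaller $r_0$, with another $c_0$. Consequently
\begin{equation}\label{eq:supdist}
\E\sup_{t\le\eps^{-2}}\dist(X_t,\Gamma)\to0\quad\text{as }\eps+\E\dist(X_0,\Gamma)\to0 .
\end{equation}
We shall also use the bounds
\begin{equation}\label{eq:proj}
W(\mu,\iota\Theta_\#\mu)\le C\delta(\mu),\qquad W(\Theta_\#\mu,q)\le C\,W(\mu,\iota q),
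\end{equation}
which hold because $\Theta$ is smooth near $\Gamma$ and all spaces are bounded.

\section{Phase reduction: proof of Theorem \ref{th:red}}

Set $A(x,u)=g(x,u)\cdot\nabla\Theta(x)+\frac12\sum_js_j^2\partial_j^2\Theta(x)$. For $\psi\in C^\infty(\T)$ we have, on $U'$,
\begin{equation}\label{eq:ito}
(\partial_t+L_t)\,\psi(\Theta-t)=\eps\big[A(\cdot,u_t)\,\psi'(\Theta-t)+\tfrac12|z|^2\psi''(\Theta-t)\big].
\end{equation}
Write $A(\gamma(\theta),u)=A(\gamma(\theta),0)+G(\theta)\cdot u$. For a $2\pi$-periodic signal $u$ and a distribution $q$ on $\T$, put
\[
b_u(\theta)=\av_tA(\gamma(\theta+t),u_t),\qquad \cH q(t)=\la q,Y\circ\gamma(\cdot+t)\ra .
\]
The definition of $H$ gives, for $q\in\cP(\T)$ and for $r$ of mass zero,
\begin{equation}\label{eq:avg}
b_{\cH q}=b[q],\qquad \av_tG(\theta+t)\cdot\cH r(t)=b_0[r](\theta).
\end{equation}

\begin{lem}\label{lem:avg}
Let $\eps\to0$ along a sequence. For each $\eps$, let $\nu_t$ be either the law of \eqref{eq:lin} with a deterministic input, or the empirical measure of $N_\eps\to\infty$ neurons with independent noises and a common adapted input. Assume that $\E\,\delta(\nu_0)\to0$. For $\tau=\eps t\in[0,\tau_*]$, let $q^\eps_\tau$ be the image of $\nu_t$ under $\Theta-t$, and let $b^\eps_\tau(\theta)=A(\gamma(\theta+t),u_t)$.

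There is a subsequence along which the following holds almost surely. First, $\sup_tW(\nu_t,\iota_tq^\eps_{\eps t})\to0$. Second, the pairs $(q^\eps,b^\eps)$ have limit points along every further subsequence, for uniform and weak-$*$ convergence respectively, and each limit point satisfies
\begin{equation}\label{eq:FP}
\partial_\tau q=Dq''-(bq)'.
\end{equation}
If in addition $\sup_t|u_t-\la\nu_t,Y\ra|\to0$, then $b=b[q]$.
\end{lem}
\begin{proof}
We place all the systems on one probability space. The first claim follows from \eqref{eq:supdist} and \eqref{eq:proj}. Apply \eqref{eq:ito} to each neuron that starts in $U$, up to its exit from $U'$. The expected fraction of neurons that start outside $U$ or leave $U'$ tends to zero. The martingale terms are orthogonal and have bounded brackets, so their average is $O(N_\eps^{-1/2})$ in $L^2$, uniformly on the window. When $\nu_t$ is a law we take expectations instead. Using \eqref{eq:supdist} again, we get
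\[
\la q^\eps_\tau-q^\eps_0,\psi\ra=\int_0^\tau\Big\la q^\eps_s,\ b^\eps_s\psi'+\tfrac12|z(\gamma(\cdot+s/\eps))|^2\psi''\Big\ra ds+\text{error},
\]
where the supremum of the error tends to zero in $L^1$. Along a subsequence it tends to zero almost surely, for all trigonometric monomials $\psi$.

Hence $q^\eps$ has uniformly convergent subsequences. The functions $b^\eps$ are bounded together with all their $\theta$-derivatives, so we can pass to the limit in the first term by expanding them in Fourier series in $\theta$. The coefficient of $\psi''$ converges weakly to $D$ by the Riemann-Lebesgue lemma. This gives \eqref{eq:FP}. In the last case $u_t=\cH q_{\eps t}(t)+o(1)$. Since $A$ is affine in $u$, the Riemann-Lebesgue lemma and \eqref{eq:avg} give $b=b[q]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:red}]
Note that $\P(X_0\notin U)\le C\,\E\dist(X_0,\Gamma)$. For $t\le2/\eps$, part a) follows from Lemma \ref{lem:exit} i). For larger $t$, that estimate applied on $[t-1/\eps,t]$ gives
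\[
\E\dist(X_t,\Gamma)\le C\sqrt\eps+C\,\P(X_{t-1/\eps}\notin U),
\]
and we conclude by Lemma \ref{lem:exit} iii). If b) failed along a sequence, Lemma \ref{lem:avg}, uniqueness for \eqref{eq:KD} and the continuity of $S$ would give a subsequence along which the supremum tends to zero almost surely. As the supremum is bounded, this is a contradiction.
\end{proof}

Equation \eqref{eq:FP} is the forward equation of a nondegenerate diffusion on $\T$ whose drift is bounded by $C$. By Doeblin's argument, any two of its solutions are within $Ce^{-c\tau}$ of each other after time $\tau$. We may apply Lemma \ref{lem:avg} from time $\eps^{-1/2}$ on to two neurons started in $U$ with the same input. This gives, uniformly in the input and locally uniformly in $\tau\ge1$,
\begin{equation}\label{eq:mix}
\sup_{x,x'\in U}W\big(P_{s,s+\tau/\eps}(x,\cdot),P_{s,s+\tau/\eps}(x',\cdot)\big)\le Ce^{-c\tau}+o(1).
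\end{equation}

\section{Gradient estimates and linear response}

From now on inputs are deterministic. For $K\subset E$, write $[\varphi]_K=\osc_K\varphi+\sup_K|\nabla\varphi|$.

\begin{lem}\label{lem:grad}
For smooth $\varphi$ and $s\le t$, we have on $E$
\begin{equation}\label{eq:G}
|\nabla P_{s,t}\varphi|\le C\eps^{-1/2}(P_{s,t}\varphi^2)^{1/2}+Ce^{-c(t-s)}(P_{s,t}|\nabla\varphi|^2)^{1/2}.
\end{equation}
If $1\le t-s\le\eps^{-2}$, then also
\begin{equation}\label{eq:L}
\sup_U|\nabla P_{s,t}\varphi|\le C\osc_U\varphi+Ce^{-\eps(t-s)}\sup_U|\nabla\varphi|+\fe^{1/3}[\varphi]_E .
\end{equation}
\end{lem}
\begin{proof}
Put $\varphi_r=P_{r,t}\varphi$ and start $X$ from $x$ at time $s$. For a control $\upsilon$ with values in $\R^4$ and $|\upsilon|\le C|\xi|$, let
\[
d\xi=(Df+\eps D_xg)\,\xi\,dr+\sqrt\eps\sum_j(\nabla s_j\cdot\xi)\,e_j\,dB^j-\Sigma\upsilon\,dr,\qquad|\xi_s|=1 .
\]
By It\^o's formula and the backward equation, $d\varphi_r(X_r)=\sqrt\eps\,\nabla\varphi_r\cdot\Sigma\,dB$, and $\nabla\varphi_r(X_r)\cdot\xi_r$ has drift $-\nabla\varphi_r\cdot\Sigma\upsilon$. For every stopping time $T\in[s,t]$ we obtain the Bismut-type formula
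\begin{equation}\label{eq:BEL}
\nabla\varphi_s(x)\cdot\xi_s=\E\big[\nabla\varphi_T(X_T)\cdot\xi_T\big]+\eps^{-1/2}\,\E\Big[\varphi_T(X_T)\int_s^T\upsilon\cdot dB\Big].
\end{equation}

\emph{Proof of \eqref{eq:G}.} We damp the gate components $\xi'$ of $\xi$; the leak current then damps the voltage component. Since $\partial_vf_v\le-g_{\rm L}$, there is $K>0$ with
\[
2\xi\cdot Df\,\xi\le-g_{\rm L}|\xi|^2+2K|\xi'|^2\quad\text{on }E .
\]
Choose $a>0$ so small that $f_j\ge c$ when $x_j\le2a$, and $f_j\le-c$ when $x_j\ge1-2a$. Let $\chi_0:E\to[0,1]$ be smooth, equal to $1$ when all gates are in $[a,1-a]$, and equal to $0$ when some gate is outside $[a/2,1-a/2]$. Take $\upsilon_j=K\chi_0\,\xi_j/s_j$.

To compensate for the cutoff, let $\Upsilon(x)=\sum_j\Upsilon_0(x_j)$. Here $\Upsilon_0$ is smooth, symmetric about $1/2$, nonincreasing on $[0,2a]$, constant on $[2a,1-2a]$, and has slope $-2K/c$ on $[0,a]$. Then $f\cdot\nabla\Upsilon\le-2K(1-\chi_0)$. The drift of $e^{\Upsilon(X)}|\xi|^2$ is therefore at most $(-g_{\rm L}+C\eps)e^{\Upsilon(X)}|\xi|^2$. It follows that $\E|\xi_r|^2\le Ce^{-c(r-s)}$ and $\E\int_s^t|\upsilon|^2dr\le C$. Now use \eqref{eq:BEL} with $T=t$ and the Cauchy-Schwarz inequality.

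\emph{Proof of \eqref{eq:L}.} Near $\Gamma$ only the phase component $\bar\xi=\nabla\Theta(X)\cdot\xi$ needs damping, and a weak control suffices. Let $x\in U$, and let $T$ be the minimum of $t$ and the exit time from $U'$. With a new constant $K$, take $\upsilon=\eps K\bar\xi\,z(X)$. Let $\psi_0\in C^\infty(\T)$ solve $\psi_0'=|z\circ\gamma|^2-2D$, which is possible by the definition of $D$. Put
\[
Q=\big(1+2\eps K\psi_0(\Theta)\big)\bar\xi^2+Q_\perp .
\]
When $\eps K$ is small, $Q$ is comparable to $|\xi|^2$. The unperturbed tangent flow conserves $\bar\xi$, and the control adds $-\eps K|z|^2\bar\xi$ to its drift. By \eqref{eq:floq}, the drift of $Q$ is at most
\[
2\eps K\big(\psi_0'(\Theta)-|z|^2\big)\bar\xi^2-cQ_\perp+C\big(\eps K|\bar\xi|Q_\perp^{1/2}+\eps^2K^2\bar\xi^2+\eps Q\big),
\]
with $C$ independent of $K$. By \eqref{eq:z} the first term is at most $-2\eps KD\bar\xi^2$. Choosing $K$ large and then $\eps$ small, we make the drift at most $-2\eps Q$. Thus
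\[
\E\big[e^{2\eps(T-s)}|\xi_T|^2\big]\le C,\qquad \eps^{-1}\E\int_s^T|\upsilon|^2dr\le C .
\]
Subtract a constant from $\varphi$ so that it vanishes at a point of $U$. In \eqref{eq:BEL}, the event $\{T=t,\ X_t\in U\}$ contributes the first two terms of \eqref{eq:L}. Its complement has probability at most $\fe$. There we use $|\varphi_T|+|\nabla\varphi_T|\le C\eps^{-1/2}[\varphi]_E$, which follows from \eqref{eq:G}. So the complement contributes at most $C\eps^{-1/2}\fe^{1/2}[\varphi]_E$.
\end{proof}

\begin{lem}\label{lem:decay}
There is $\lambda=c\,\fp\,\eps$ such that, for all inputs and $r=t-s\ge0$,
\begin{align}
\sup_E|\nabla P_{s,t}\varphi|&\le C(\fp\eps)^{-1}e^{-2\lambda r}[\varphi]_E,\label{eq:decE}\\
\sup_U|\nabla P_{s,t}\varphi|&\le C\big(e^{-c\eps r}+\fe^{1/4}e^{-2\lambda r}\big)[\varphi]_E.\label{eq:decU}
\end{align}
\end{lem}
\begin{proof}
Let $\tau_1$ be large and $\tau\in[\tau_1,2\tau_1]$. Let $\varphi^1$ and $\varphi^2$ be obtained from $\varphi$ by one and by two backward steps of length $\tau/\eps$.

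The restriction $\varphi|_U$ has an extension to $E$ with the same range and with Lipschitz constant $C[\varphi]_U$. By \eqref{eq:mix} and Lemma \ref{lem:exit} i),
\[
\osc_U\varphi^1\le(Ce^{-c\tau_1}+o(1))[\varphi]_U+2\fe[\varphi]_E,\qquad \osc_U\varphi^2\le\osc_U\varphi^1+2\fe[\varphi]_E .
\]
Apply \eqref{eq:L} to both steps, and bound $[\varphi^1]_E$ by \eqref{eq:G}. For $\tau_1$ large and then $\eps$ small, we get
\[
[\varphi^2]_U\le\tfrac12[\varphi]_U+C\eps^{-1/2}\fe^{1/3}[\varphi]_E .
\]
Next, Lemma \ref{lem:exit} ii) and \eqref{eq:G} give
\[
\osc_E\varphi^2\le\fp\osc_U\varphi+(1-\fp)\osc_E\varphi,\qquad \sup_E|\nabla\varphi^2|\le C\eps^{-1/2}\osc_E\varphi+\tfrac12\sup_E|\nabla\varphi| .
\]
Let $\mathsf a_i$ and $\mathsf b_i$ be the values of $[\cdot]_U$ and of $\osc_E+\fp\eps\sup_E|\nabla\cdot|$ after $i$ double steps. We have shown that
\[
\mathsf a_{i+1}\le\tfrac12\mathsf a_i+\fe^{1/4}\mathsf b_i,\qquad \mathsf b_{i+1}\le(1-\fp/2)\mathsf b_i+\fp\,\mathsf a_i .
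\]
So $\mathsf b_i+4\fp\mathsf a_i$ contracts by the factor $1-\fp/4$ at each double step. The first inequality then gives
\[
\mathsf a_i\le C\big(2^{-i}+\fe^{1/4}(1-\fp/4)^i\big)[\varphi]_E .
\]
This proves the lemma for $r\ge2\tau_1/\eps$. For smaller $r$ it follows from Lemma \ref{lem:grad}, and for $r\le1$ from the usual moment bound on the derivative of the stochastic flow.
\end{proof}

By \eqref{eq:decE}, each input $u$ has a unique \emph{entire law}, that is, a family $(\pi^u_t)_{t\in\R}$ with $\pi^u_sP_{s,t}=\pi^u_t$. By Lemma \ref{lem:exit},
\begin{equation}\label{eq:mass}
\pi^u_t(E\setminus U)\le\fe^{1/2},\qquad \delta(\pi^u_t)\le C\sqrt\eps .
\end{equation}
The entire solutions of \eqref{eq:MV} are exactly the $\pi^u$ such that $u_t=\la\pi^u_t,Y\ra$. Put $\Lambda(t)=(1+\eps|t|)e^{\lambda|t|/2}$.

\begin{prop}[Linear response]\label{prop:resp}
For two inputs $u,\tu$, with entire laws $\pi,\tpi$,
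\begin{equation}\label{eq:resp}
W(\tpi_t,\pi_t)\le C\int_0^\infty\big(\eps e^{-c\eps r}+\fe^{1/4}e^{-2\lambda r}\big)\,|\tu_{t-r}-u_{t-r}|\,dr .
\end{equation}
If $|\tu-u|\le d\Lambda$ on $\R$, then $W(\tpi_t,\pi_t)\le Cd\Lambda(t)$, and
\begin{equation}\label{eq:far}
|\la\tpi_t-\pi_t,\varphi\ra|\le\eps^2d\,\Lambda(t)[\varphi]_E\quad\text{for every $\varphi$ vanishing on }U .
\end{equation}
\end{prop}
\begin{proof}
Let $P$ be the transition operator for $u$. Differentiate $\la\tpi_s,P_{s,t}\varphi\ra$ in $s$ and use \eqref{eq:decE} as $s\to-\infty$. This gives
\[
\la\tpi_t-\pi_t,\varphi\ra=\eps\int_{-\infty}^t\big\la\tpi_s,\ (g(\cdot,\tu_s)-g(\cdot,u_s))\cdot\nabla P_{s,t}\varphi\big\ra\,ds .
\]
Use \eqref{eq:decU} on $U$, and \eqref{eq:decE} with \eqref{eq:mass} outside $U$, to get \eqref{eq:resp}. The next claim follows because $\Lambda(t-r)\le\Lambda(t)\Lambda(r)$ and $\fe^{1/4}\lambda^{-2}\to0$.

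Now let $\varphi$ vanish on $U$. The measure $\tpi_sP_{s,t}$ is the entire law at time $t$ of the input equal to $\tu$ before $s$ and to $u$ afterwards. So \eqref{eq:mass} applies to it, and \eqref{eq:G} gives
\[
\la\tpi_s,|\nabla P_{s,t}\varphi|\ra\le C\eps^{-1/2}\fe^{1/4}[\varphi]_E .
\]
The geometric mean of this bound and \eqref{eq:decE} is at most $\fe^{1/9}e^{-\lambda(t-s)}[\varphi]_E$. Since $\fe^{1/9}\lambda^{-2}$ is exponentially small, \eqref{eq:far} follows.
\end{proof}

We can now apply phase reduction to the difference of two laws, however small this difference is.

\begin{lem}\label{lem:linavg}
Let $\eps\to0$ along a sequence. For each $\eps$, let $\mu=\pi^u$ be an entire solution, let $\tpi=\pi^{\tu}$, and let $d>0$. Suppose that $|\tu-u|\le Cd\Lambda$ on $\R$. Suppose also that, uniformly on slow windows,
\[
\tu_t-\la\tpi_t,Y\ra=o(d),\qquad W(\mu_t,\iota_tq_{\eps t})+W(\tpi_t,\iota_tq_{\eps t})\to0,
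\]
where $(q_\tau)$ is an entire solution of \eqref{eq:KD}. Then along a subsequence, for each smooth $\varphi$ and uniformly on slow windows,
\begin{equation}\label{eq:conv}
d^{-1}\la\tpi_t-\mu_t,\varphi\ra-\la r_{\eps t},\varphi\circ\gamma(\cdot+t)\ra\to0 .
\end{equation}
Here $r_\tau$ is a distribution of mass zero, with norm at most $C(1+|\tau|)$ in $C^1(\T)^*$, and
\begin{equation}\label{eq:linKD}
\partial_\tau r=Dr''-\big(r\,b[q]+q\,b_0[r]\big)',\qquad\tau\in\R .
\end{equation}
\end{lem}
\begin{proof}
Put $\Delta_t=(\tpi_t-\mu_t)/d$ and $w=(\tu-u)/d$. By Proposition \ref{prop:resp}, $|\la\Delta_t,\varphi\ra|\le C\Lambda(t)[\varphi]_E$. Moreover
\begin{equation}\label{eq:Delta}
\frac d{dt}\la\Delta_t,\varphi\ra=\la\Delta_t,L_t\varphi\ra+\eps\big\la\tpi_t,\ (D_ug\,w_t)\cdot\nabla\varphi\big\ra .
\end{equation}
All estimates below are uniform on slow windows.

We first show that $\la\Delta_t,\varphi\ra\to0$, uniformly for $\varphi$ that vanish on $\Gamma$ and are bounded in $C^3(E)$. Fix $T$ and apply \eqref{eq:Delta} to $\varphi\circ\Phi_{t-s}$ for $s\in[t-T,t]$. Together with \eqref{eq:far}, this gives
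\[
\la\Delta_t,\varphi\ra=\la\Delta_{t-T},\varpi\,(\varphi\circ\Phi_T)\ra+O_T(\eps).
\]
We have $D\Phi_T\,\xi=(\nabla\Theta\cdot\xi)f(\Phi_T)+D\Phi_T\Pi\xi$, and both $\varphi$ and $f\cdot\nabla\varphi$ vanish on $\Gamma$. By \eqref{eq:floq}, the $C^1(U')$ norm of $\varphi\circ\Phi_T$ is thus at most $Ce^{-cT}$. Let $\eps\to0$ and then $T\to\infty$ to get the claim.

Define $r^\eps$ by $\la r^\eps_{\eps t},\psi\ra=\la\Delta_t,\varpi\,\psi(\Theta-t)\ra$. The claim, applied to $\varphi-\varpi\,(\varphi\circ\gamma\circ\Theta)$, gives \eqref{eq:conv} with $r^\eps$ in place of $r$, uniformly for $\varphi$ bounded in $C^3$. Now use \eqref{eq:ito} and \eqref{eq:Delta}. The terms containing derivatives of $\varpi$ are negligible by \eqref{eq:far}. With $t=\tau/\eps$ and $b^\eps$ as in Lemma \ref{lem:avg}, we find
\[
\frac d{d\tau}\la r^\eps_\tau,\psi\ra=\Big\la r^\eps_\tau,\ b^\eps_\tau\psi'+\tfrac12|z(\gamma(\cdot+t))|^2\psi''\Big\ra+\big\la q_\tau,\ (G(\cdot+t)\cdot w_t)\,\psi'\big\ra+o(1).
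\]
The right side is bounded. So a subsequence of $r^\eps$ converges locally uniformly, on smooth test functions, to some $r$. The growth bound holds because $\lambda/\eps\to0$, and \eqref{eq:conv} follows. Taking $\varphi=1$ shows that $r$ has mass zero. Taking $\varphi=Y$ gives $w_t=\cH r_{\eps t}(t)+o(1)$, while $u_t=\cH q_{\eps t}(t)+o(1)$. We pass to the limit as in Lemma \ref{lem:avg}, and \eqref{eq:avg} yields \eqref{eq:linKD}.
\end{proof}

\section{Uniqueness: proof of Theorem \ref{th:trans} \textit{a)} and rigidity of waves}

\begin{proof}[Proof of Theorem \ref{th:trans} a)]
On constant inputs, the map $u\mapsto\la\pi^u,Y\ra$ sends $\cU$ continuously into itself, by \eqref{eq:resp}. Brouwer's theorem gives a stationary solution. By \eqref{eq:mass}, any limit of stationary solutions as $\eps\to0$ has the form $\iota q$. Theorem \ref{th:red} b), used at fixed times $t$, gives $\iota q=\iota_tq$ for all $t$. Hence $q=q_*$.

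Suppose that along a sequence $\eps\to0$ there are two stationary solutions, with signals $u\ne\tu$. Apply Lemma \ref{lem:linavg} with $d=|\tu-u|$. The first term in \eqref{eq:conv} does not depend on $t$, so $r_0$ is rotation invariant. It has mass zero, so $r_0=0$. Then \eqref{eq:conv} with $\varphi=Y$ says that $|\tu-u|/d\to0$, which is absurd.
\end{proof}

From now on, $\cC$ is either the circle of rotates of a hyperbolic wave $q$, or $\cC=\{q_*\}$ with $\kappa\notin\{\kappa_j\}$. In the second case, linear stability means $\kappa<\kappa_c$. In the rotating frame, $\cC$ is a normally hyperbolic manifold of equilibria of the semilinear parabolic equation \eqref{eq:KD}, and $S_1$ maps $\cP(\T)$ continuously into $C^\infty(\T)$. The standard theory \cite[Chapters 1, 5 and 6]{He} gives the following facts.
\begin{itemize}
\item[(K1)] An entire solution of \eqref{eq:KD} that stays close enough to $\cC$ lies in $\cC$.
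\item[(K2)] The set $\cC$ is asymptotically stable in $\cP(\T)$ if it is linearly stable, and unstable otherwise.
\item[(K3)] Let $(q_\tau)$ be a solution in $\cC$. The only solutions of \eqref{eq:linKD} with mass zero and at most linear growth in $C^1(\T)^*$ are the constant multiples of $q_\tau'$.
\end{itemize}
For (K3), parabolic smoothing reduces the claim to orbits of $e^{\tau\cL}$ in $L^2$. Their stable and unstable spectral components must vanish, since otherwise they would grow exponentially in one time direction.

Call a curve in $\cP(E)$ \emph{$\eta$-close} if it stays within $\eta$ of $\iota\cC$. Let $\mu=\pi^u$ be an entire solution and let $\tpi=\pi^{\tu}$. Assume that both are $2\eta$-close, with $\eta$ small. The \emph{defect} of $\tu$ is $e(t)=|\tu_t-\la\tpi_t,Y\ra|$. We compare $\tpi_t$ with $\mu_{s(t)}$ for a time change $s$. If $\cC=\{q_*\}$, put $s(t)=t$ and $\widehat Y=Y$.

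In the case of a wave, choose $k\ge1$ with $\la q,e^{ik\theta}\ra\ne0$, and rotate $q$ so that this number is positive. Put $\widehat Y=(Y,\varpi e^{ik\Theta})$. The order parameter $O_t=\la\mu_t,\varpi e^{ik\Theta}\ra$ is bounded away from zero. By \eqref{eq:ito} and \eqref{eq:mass}, $\dot O=ikO+O(\eps)$. So $O_t=|O_t|e^{ik\alpha_t}$ with $\dot\alpha=1+O(\eps)$. Then $\mu_t$ is within $C\eta$ of one of the laws $\iota_{\alpha_t+2\pi j/k}\,q$. Distinct laws in this finite list are uniformly separated, so by continuity one $j$ works for all $t$. We may therefore choose $\alpha$ so that
\begin{equation}\label{eq:phase}
\sup_tW(\mu_t,\iota_{\alpha_t}q)\le C\eta .
\end{equation}
We call such an $\alpha$ a \emph{phase} of $\mu$. It is unique up to adding a multiple of $2\pi/l$. Choose a phase $\widetilde\alpha$ of $\tpi$ in the same way, and define $s(t)$ by $\alpha_{s(t)}=\widetilde\alpha_t$.

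\begin{prop}\label{prop:rigid}
Let $\eta$ and $\eps$ be small. For every bounded weight $\vartheta:\R\to(0,\infty)$ such that $\log\vartheta$ is $\frac\lambda2$-Lipschitz,
\[
\sup_t\vartheta(t)\Big[W(\tpi_t,\mu_{s(t)})+\sup_{|r|\le1/\eps}|s(t+r)-s(t)-r|\Big]\le C\sup_t\vartheta(t)e(t).
\]
\end{prop}
\begin{proof}
Set $\sD(t)=\sup_{|r|\le1/\eps}|\la\tpi_{t+r}-\mu_{s(t)+r},\widehat Y\ra|$. We claim that
\begin{equation}\label{eq:slip}
|s(t+r)-s(t)-r|\le C\sD(t)\quad\text{for }|r|\le1/\eps .
\end{equation}
Only the case of a wave needs proof. The function $h(r)=\widetilde\alpha_{t+r}-\alpha_{s(t)+r}$ vanishes at $0$ and has derivative $O(\eps)$. Also $|e^{ikh(r)}-1|\le C\sD(t)$. If $\sD(t)$ is small, continuity gives $|h|\le C\sD(t)$. Otherwise this follows from $|h|\le C$. Since $h(r)=\alpha_{s(t+r)}-\alpha_{s(t)+r}$ and $\dot\alpha\ge1/2$, we get \eqref{eq:slip}.

Let $M=\sup\vartheta\sD$ and $M'=\sup\vartheta e$. Both are finite. Fix $t$ and put $d=(M+M')/\vartheta(t)$, so that
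\[
\sD(t+r)+e(t+r)\le d\,e^{\lambda|r|/2}\quad\text{for all }r .
\]
Summing \eqref{eq:slip} over consecutive intervals gives $|s(t+r)-s(t)-r|\le Cd\Lambda(r)$ for all $r\in\R$. The signal $u$ is $C$-Lipschitz, so
\begin{equation}\label{eq:growth}
|\tu_{t+r}-u_{s(t)+r}|\le e(t+r)+\sD(t+r)+C|s(t+r)-s(t)-r|\le Cd\Lambda(r).
\end{equation}
Proposition \ref{prop:resp} gives $W(\tpi_t,\mu_{s(t)})\le Cd$. It remains to prove that $M\le CM'$.

If this fails, there is a sequence of examples with $\eps\to0$, $\eta\to0$, $M>0$ and $M'/M\to0$. In each, choose $t$ with $\vartheta(t)\sD(t)\ge M/2$, and shift both curves in time so that $t=s(t)=0$. Then $d\le4\sD(0)\le C$, and $e=o(d)$ on slow windows. By Lemma \ref{lem:avg}, along a subsequence each of the two curves follows a solution of \eqref{eq:KD} on slow windows. These solutions lie in $\cC$, and they agree at time $0$ by \eqref{eq:phase}. So they coincide. In view of \eqref{eq:growth}, Lemma \ref{lem:linavg} applies, and (K3) gives $r_\tau=a\,q'_\tau$ for some $a\in\R$.

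If $\cC=\{q_*\}$, then $r=0$. In the case of a wave, the two order parameters have the same argument at time $0$. By \eqref{eq:conv},
\[
0=\mathrm{Im}\Big(\la r_0,e^{ik\theta}\ra\,\overline{\la q_0,e^{ik\theta}\ra}\Big)=-ka\,|\la q_0,e^{ik\theta}\ra|^2,
\]
so again $r=0$. Then \eqref{eq:conv} gives $\sD(0)=o(d)$, which contradicts $d\le4\sD(0)$.
\end{proof}

\begin{corollary}\label{cor:rigid}
Let $\eta$ and $\eps$ be small.
\begin{itemize}
\item[i)] Any two $\eta$-close entire solutions differ by a time shift. In the case of a wave, such a solution is periodic, with minimal period $2\pi/l+O(\eps)$.
\item[ii)] Let $\mu$ be such a solution, and let $(\nu_t)_{t\ge0}$ be an $\eta$-close solution. Then $\nu$ converges exponentially to the orbit of $\mu$. If $\varrho=W(\nu_0,\mu_0)$ is small enough, depending on $\eps$, then for some $s_\infty$
\begin{equation}\label{eq:exp}
W(\nu_t,\mu_{t+s_\infty})\le C_\eps\,\varrho^{1/2}e^{-\lambda t/4},\qquad t\ge0 .
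\end{equation}
\end{itemize}
\end{corollary}
\begin{proof}
i) If $e=0$, Proposition \ref{prop:rigid} with $\vartheta=1$ shows that $s(t)-t$ is constant and that $\tpi_t=\mu_{s(t)}$. For a wave, apply this with $\tpi=\mu$ and $\widetilde\alpha=\alpha+2\pi/l$. We get a period $T$ with $\alpha_{t+T}=\alpha_t+2\pi/l$, so $T=2\pi/l+O(\eps)$. If $T'$ is any period, then $\alpha_{\cdot+T'}$ is a phase of $\mu$. Hence $T'$ is a multiple of $T$.

ii) Through each point of the limit set of $\nu$ passes an $\eta$-close entire solution. By i), this limit set is the orbit of $\mu$, so it suffices to prove \eqref{eq:exp}. Take $\tu_t=u_t$ for $t<0$ and $\tu_t=\la\nu_t,Y\ra$ for $t\ge0$. Then $\tpi_t=\mu_t$ for $t\le0$. For $t\ge0$, the laws $\tpi_t$ and $\nu_t$ evolve under the same transition operators, so $W(\tpi_t,\nu_t)\le C_\eps\varrho e^{-2\lambda t}$ by \eqref{eq:decE}. Thus $\tpi$ is $2\eta$-close, and $e(t)\le C_\eps\varrho e^{-2\lambda t}\mathbf 1_{t\ge0}$.

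Apply Proposition \ref{prop:rigid} with $\vartheta=\min(e^{\lambda t/2},n)$ and let $n\to\infty$. Summing the increments of $s$, we see that $s(t)-t$ has a limit $s_\infty$, and that
\[
W(\tpi_t,\mu_{s(t)})+|s(t)-t-s_\infty|\le C_\eps\varrho e^{-\lambda t/2}.
\]
Since $W(\mu_t,\mu_{t'})\le C|t-t'|^{1/2}$, this gives \eqref{eq:exp}.
\end{proof}

\section{Periodic solutions: proof of Theorem \ref{th:wave} \textit{a)} and existence in Theorem \ref{th:trans} \textit{c)}}

Give $\mathcal X=C(\T,\R^2)$ the supremum norm. For $u\in\mathcal X$, let $u^\flat$ be its pointwise projection onto $\cU$. For $\omega$ in a bounded set, let $\pi$ be the entire law of the input $t\mapsto u^\flat((1+\eps\omega)t)$. By uniqueness, $\pi$ has every period of this input. Define
\[
\cG_\eps(u,\omega)(s)=\la\pi_{s/(1+\eps\omega)},Y\ra .
\]
A fixed point $u=\cG_\eps(u,\omega)$ gives a solution of \eqref{eq:MV} with period $2\pi/(1+\eps\omega)$. The map $\cG_\eps$ commutes with shifts of $s$. Its values are $\cU$-valued and uniformly Lipschitz, and it is continuous by \eqref{eq:resp} and dominated convergence.

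Let $p=p(u,\omega)$ be the unique probability density solving
\begin{equation}\label{eq:p}
Dp''-\big((b_{u^\flat}-\omega)p\big)'=0,
\end{equation}
and put $\cG_0(u,\omega)=\cH p(u,\omega)$. This map is smooth near any $u$ with values in the interior of $\cU$, in particular near any $\cH q$. We claim that, uniformly in $u$, $s$ and bounded $\omega$,
\begin{equation}\label{eq:G0}
W\big(\pi_{s/(1+\eps\omega)},\ \iota_sp(u,\omega)\big)\to0,\qquad\text{and hence}\quad\cG_\eps\to\cG_0 .
\end{equation}
Indeed, take a sequence with $\eps\to0$ along which $\omega$ converges and $b_{u^\flat}$ converges to some $b$. Apply Lemma \ref{lem:avg} from time $-\tau_*/\eps$. Averaging over each period shows that the limiting drift is $b(\theta-\omega\tau)$. The limit of $p(\theta-\omega\tau)$ solves \eqref{eq:FP} with this drift. By mixing, the limiting phase law at $\tau=0$ is within $Ce^{-c\tau_*}$ of the limit of $p$. As $\tau_*$ is arbitrary, \eqref{eq:G0} follows.

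\begin{proof}[Proof of Theorem \ref{th:wave} a)]
Let $u_*=\cH q$. By \eqref{eq:avg}, $u_*=\cG_0(u_*,\omega)$. The signal $u_*$ is not constant, since otherwise $b[q]$ would be constant and $q$ uniform. On $\mathcal X\times\R$ consider
\[
F_\eps(u,\omega')=\Big(u-\cG_\eps(u,\omega'),\ \av\,(u-u_*)\cdot u_*'\Big).
\]
The derivative $J$ of $F_0$ at $(u_*,\omega)$ is the identity plus a compact operator. Let $(\dot u,\dot\omega)$ be in its kernel, and let $\dot p$ be the corresponding variation of $p$. Then $\dot u=\cH\dot p$. Differentiating \eqref{eq:p} and using \eqref{eq:avg}, we get $\cL\dot p=-\dot\omega\,q'$. Since $0$ is algebraically simple, $\dot\omega=0$ and $\dot p=aq'$ for some $a$. So $\dot u=-au_*'$, and the second component of $J$ gives $a=0$.

Hence $J$ is invertible. The map $\mathrm{Id}-J^{-1}F_\eps$ is continuous and compact. By \eqref{eq:G0}, it sends a ball of radius $o(1)$ around $(u_*,\omega)$ into itself. Schauder's theorem gives a zero $(u_\eps,\omega_\eps)$ of $F_\eps$ in this ball. By \eqref{eq:G0}, the resulting periodic solution has the stated limit. Its uniqueness and its minimal period follow from Corollary \ref{cor:rigid} i).
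\end{proof}

To dispense with hyperbolicity we use the symmetry under shifts. The next lemma is a form of the $S^1$-equivariant degree; see Ize \cite{Iz} and Ize et al.\ \cite{IMV}. We include a proof.

\begin{lem}\label{lem:top}
Let $V=\bigoplus_{j\ge1}V^j$ be a finite dimensional complex vector space, on which $S^1$ acts by $e^{ij\theta}$ on $V^j$. Let $S(V)$ be the unit sphere of an invariant norm. Let $\mathcal R$ be a closed rectangle and $\mathcal B\subset\R^2$ a closed disc centered at $0$. Let
\[
F=(F^0,F^1):\mathcal R\times\mathcal B\times S(V)\to\R^2\times V
\]
be continuous and equivariant, the action on $\mathcal R$, $\mathcal B$ and $\R^2$ being trivial. Assume that:
\begin{itemize}
\item[i)] $F^0(\sigma,u^0,\mathsf e)\cdot u^0>0$ for $u^0\in\partial\mathcal B$;
\item[ii)] for $\sigma\in\partial\mathcal R$, the map $F^1$ is homotopic, through nonvanishing equivariant maps, to $\mathbb A(\sigma)\mathsf e$, where $\mathbb A:\partial\mathcal R\to\prod_jGL(V^j)$ is continuous.
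\end{itemize}
Let $w_j$ be the winding number of $\det\mathbb A|_{V^j}$. If $\sum_jw_j/j\ne0$, then $F$ has a zero.
\end{lem}
\begin{proof}
Suppose that it has none. Attach a collar to $\mathcal R$. On it, first deform $F^1$ by ii), and then deform $F^0$ linearly to $u^0$. This creates no zero and preserves i). So we may assume that $F=(u^0,\mathbb A(\sigma)\mathsf e)$ on $\partial\mathcal R$.

Glue $\mathcal R\times V$ to a second copy $\mathcal R'\times V$ by means of $\mathbb A$. This gives an equivariant vector bundle $\mathcal E$ over $S^2$. Extend $F$ over $\mathcal R'$ by $(u^0,\mathsf e')$, where $\mathsf e'$ is the fibre coordinate. We obtain a nonvanishing equivariant section of $\R^2\times V$ over $S(\mathcal E)\times\mathcal B$. By i), over $S(\mathcal E)\times\partial\mathcal B$ it is homotopic to $(u^0,0)$ through nonvanishing sections. The relative Euler class of $(u^0,0)$ is the product of the equivariant Euler class $\mathrm{eu}(V)$ with the generator of $H^2(\mathcal B,\partial\mathcal B)$. Hence $\mathrm{eu}(V)=0$ in $H^*_{S^1}(S(\mathcal E);\mathbb Q)$.

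By the Gysin sequence, $\mathrm{eu}(V)$ is then a rational multiple of $\mathrm{eu}(\mathcal E)$ in $H^*_{S^1}(S^2;\mathbb Q)=\mathbb Q[\mathsf t,\mathsf x]/(\mathsf x^2)$. With $n_j=\dim V^j$ and a suitable orientation of $S^2$,
\[
\mathrm{eu}(V)=\prod_j(j\mathsf t)^{n_j},\qquad \mathrm{eu}(\mathcal E)=\prod_{j:\,n_j>0}\big((j\mathsf t)^{n_j}+w_j\,\mathsf x\,(j\mathsf t)^{n_j-1}\big).
\]
Comparing the coefficients of $\mathsf x$ gives $\sum_jw_j/j=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of the existence statement in Theorem \ref{th:trans} c)]
Let $\bar Y=\cH q_*$, which is a constant. Write $u=\bar Y+u^0+u^1$, with $u^0\in\R^2$ and $u^1$ of mean zero. The mean of $\cG_0(u,\omega)$ is always $\bar Y$.

\emph{Large speeds.} Write $b_{u^\flat}=\bar b+\widetilde b$, with $\bar b$ constant and $\widetilde b$ of mean zero. Then $|\bar b|\le C$ and $\|\widetilde b\|_\infty\le C\|u^1\|$. Taking Fourier coefficients in \eqref{eq:p} gives $|\la p,e^{ij\theta}\ra|\le\|\widetilde b\|_\infty/|\omega-\bar b|$ for $j\ne0$. Since $Y\circ\gamma$ is smooth, there is $\omega_1$ such that
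\begin{equation}\label{eq:large}
\|\cG_0(u,\omega)-\bar Y\|\le\tfrac18\|u^1\|\quad\text{for }|\omega|\ge\omega_1 .
\end{equation}

\emph{Small amplitudes.} Let $A_\omega=\mathrm{Id}-D_u\cG_0(\bar Y,\omega)$. It is the identity on constants. Let $V^j\simeq\mathbb C^2$ be the space of signals $\xi e^{ijs}+\text{c.c.}$, and let hats denote Fourier coefficients, with $\widehat Y_j$ those of $Y\circ\gamma$. The variation $\xi e^{ijs}$ changes the drift by $(\widehat G_{-j}\cdot\xi)e^{-ij\theta}$. By \eqref{eq:p}, it changes $\cG_0$ by
\[
\frac{ij\,(\widehat G_{-j}\cdot\xi)}{Dj^2+ij(\omega-\bar b)}\;\widehat Y_j\,e^{ijs},\qquad \bar b=b[q_*].
\]
This is a map of rank at most one, and $\widehat G_{-j}\cdot\widehat Y_j=\kappa\widehat H_j$ by \eqref{eq:avg}. Hence
\[
\det A_\omega|_{V^j}=\frac{Dj^2-ij\kappa\widehat H_j+ij(\omega-\bar b)}{Dj^2+ij(\omega-\bar b)} .
\]
The real part of the numerator is $Dj^2-\kappa\beta_j\ne0$. Since $A_\omega-\mathrm{Id}$ is compact, $A_\omega$ is invertible, uniformly for $|\omega|\le\omega_1$. As $\omega$ runs through $\R$, the determinant describes a loop based at $1$. Its winding number is $-1$ if $\kappa>\kappa_j$, and $0$ otherwise.

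\emph{Conclusion.} Fix $k$ with $\kappa>\kappa_k$, and restrict to $2\pi/k$-periodic signals, which $\cG_\eps$ preserves. Let $V$ be the sum of the $V^j$ with $j\le n$ a multiple of $k$, and let $\mathsf P_n$ be the Fourier projection onto $\R^2\oplus V$. It converges to the identity uniformly on uniformly Lipschitz families. Set $\mathcal R=[\varrho,R_1]\times[-\omega_1,\omega_1]$ and $\mathcal B=\{|u^0|\le\varrho\}$. For $(r,\omega)\in\mathcal R$ and $\mathsf e\in S(V)$, put
\[
F=u-\mathsf P_n\cG_\eps(u,\omega),\qquad u=\bar Y+u^0+r\mathsf e .
\]
Choose $R_1$ large and $\varrho$ small, then $\eps$ small and $n$ large. By \eqref{eq:G0}, $\mathsf P_n\cG_\eps-\cG_0$ is then as small as we wish compared with $\varrho$. So condition i) of Lemma \ref{lem:top} holds.

On the side $r=\varrho$, we have $\|F^1-A_\omega r\mathsf e\|<\|A_\omega r\mathsf e\|$, by the differentiability of $\cG_0$. On the other three sides, $\|F^1-r\mathsf e\|\le r/4$, by \eqref{eq:large} and the boundedness of $\cG_\eps$. Also $\|A_\omega-\mathrm{Id}\|\le1/8$ for $|\omega|\ge\omega_1$, by \eqref{eq:large}. So ii) holds, by a linear homotopy, for the loop $\mathbb A$ that equals $A_\omega$ on $r=\varrho$, equals $\mathrm{Id}$ on $r=R_1$, and interpolates linearly on the two remaining sides. Up to a common sign, the $w_j$ are the winding numbers found above. They all have the same sign and $w_k\ne0$.

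By Lemma \ref{lem:top}, $F$ has a zero for every large $n$. Letting $n\to\infty$ and using compactness, we get a fixed point of $\cG_\eps$ with $|\omega|\le\omega_1$ and $\|u^1\|\ge\varrho$. The number $\varrho$ does not depend on $\eps$.
\end{proof}

\section{Stability and global dynamics: end of the proofs}

Theorem \ref{th:red} and \eqref{eq:proj} give the following property of solutions of \eqref{eq:MV}.
\begin{itemize}
\item[(P)] Fix $\tau_*$. For $0\le t\le\tau_*/\eps$, the law $\Theta_\#\mu_{t_0+t}$ is within $o(1)$ of a rotate of $S_{\eps t}\Theta_\#\mu_{t_0}$, and $\delta(\mu_{t_0+t})=o(1)$. This holds uniformly in $t_0\ge0$ as $\eps+\delta(\mu_0)\to0$. It also holds uniformly in $\mu_0$ and $t_0\ge t_\eps$ as $\eps\to0$.
\end{itemize}
Let $\cC$ and $\eta$ be as in Corollary \ref{cor:rigid}. Let $\mathcal O_\eps$ be the corresponding periodic orbit, or $\{\mu^\eps_*\}$. It tends to $\iota\cC$ in the Hausdorff distance.

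\begin{proof}[Proof of Theorem \ref{th:wave} b) and of the local stability and instability in Theorem \ref{th:trans}]
The convergence of $\eta$-close solutions is Corollary \ref{cor:rigid} ii).

\emph{Linearly stable case.} By (K2), for any $\eta_2>0$ there are $\eta_3>0$ and $\tau_*$ with the following property. A solution of \eqref{eq:KD} starting within $\eta_3$ of $\cC$ stays within $\eta_2$ of $\cC$, and is within $\eta_3/2$ of $\cC$ at time $\tau_*$. Take $\eta_2$ small compared with $\eta$. By (P) and induction over windows of length $\tau_*/\eps$, there is $\eta_1>0$, independent of $\eps$, such that every solution starting within $\eta_1$ of $\iota\cC$ is $\eta$-close. By Corollary \ref{cor:rigid} ii), such solutions converge exponentially to $\mathcal O_\eps$, and \eqref{eq:exp} shows that $\mathcal O_\eps$ is stable.

\emph{Unstable case.} Suppose that $\mathcal O_\eps$ is stable along a sequence $\eps\to0$. Fix a small $\eta'<\eta$, and let $\mathcal N$ be the closed $\eta'$-neighborhood of $\iota\cC$. By (K2), (P) and a diagonal argument, there are initial laws at distance $o(1)$ from $\mathcal O_\eps$ whose solutions leave $\mathcal N$. Join each of them to a nearest point of $\mathcal O_\eps$ by a segment in $\cP(E)$.

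The points of the segment whose solutions stay in $\mathcal N$ form a closed, nonempty and proper subset. Take a boundary point of this subset. Its solution converges to $\mathcal O_\eps$. If this solution remained at distance less than $\eta'$ from $\iota\cC$, the same would hold for nearby initial laws, by continuity and the stability of $\mathcal O_\eps$. So it is at distance exactly $\eta'$ at some time $t'_\eps$. Since it starts at distance $o(1)$, (P) forces $\eps t'_\eps\to\infty$. Shift time by $t'_\eps$ and apply Lemma \ref{lem:avg}. In the limit we get an entire solution of \eqref{eq:KD} that stays within $C\eta'$ of $\cC$ and does not lie in $\cC$. This contradicts (K1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:glob}]
The argument for a) is the usual one for pseudo-trajectories; compare Bena\"im and Hirsch \cite{BH}. Let $\nu$ be a limit point of a solution $\mu$. Choose $t_1\ge t_\eps$ and $t_2\ge t_1+1/\eps$ such that $\mu_{t_1}$ and $\mu_{t_2}$ are within $\eps$ of $\nu$. Divide $[t_1,t_2]$ into steps of length between $1/\eps$ and $2/\eps$. By (P) and \eqref{eq:proj}, the law $\Theta_\#\mu_{t_1}$ lies on a closed $o(1)$-chain. By the compactness of $\cP(\T)$ and the continuity of $S$, all such laws are within $o(1)$ of $\mathfrak R$. This proves a).

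In case b), the limit set of a solution is connected, so it lies near a single component $\iota\cC$ of $\iota\mathfrak R$. The solution is then eventually $\eta$-close, and Corollary \ref{cor:rigid} ii) applies. In particular each periodic solution is one of those given by Theorem \ref{th:wave}, or is $\mu_*^\eps$.
\end{proof}

\begin{proof}[Proof of the global statement in Theorem \ref{th:trans} b)]
Let $\Ent(q)=\int q\log(2\pi q)$. Along \eqref{eq:KD},
\[
\frac d{d\tau}\Ent(q)=-D\int\frac{q'^2}q+2\kappa\sum_{k\ge1}\beta_k\,|\la q,e^{ik\theta}\ra|^2 .
\]
We use two classical inequalities on the circle:
\[
\int\frac{q'^2}q\ge2\Ent(q),\qquad \Ent(q)\ge\sum_{k\ge1}\frac{|\la q,e^{ik\theta}\ra|^2}k .
\]
The first is the sharp logarithmic Sobolev inequality \cite{We}. The second is the dual form of the Lebedev-Milin inequality; its use for models on the circle is taken from \cite{MR2}. They give
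\[
\frac d{d\tau}\Ent(q)\le-2\big(D-\kappa\sup_kk\beta_k\big)\Ent(q).
\]
For $\kappa<\kappa_g$, the law $q_*$ is therefore stable and attracts $\cP(\T)$ uniformly. Hence $\mathfrak R=\{q_*\}$, and Theorem \ref{th:glob} b) applies with $M=0$.
\end{proof}

\end{document}
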